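\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]

\title{Sharp Local Regularity and Sparse Approximation\\ of the Inverse Born Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inverse Born approximation $f_B$, formed from backscattering data, of a compactly supported potential $f\in H^\beta(\R^n)$. For all $n\ge2$ and all $\beta\ge0$ above the scaling exponent $n/2-2$, we determine exactly for which $\alpha$ the hypothesis that $f$ is in $H^s$ near a point forces $f_B-f$ to be in $H^\alpha$ there. All endpoints are decided. The case $s=\beta$ closes the gap between the known positive and negative results on the recovery of singularities. For square integrable potentials in the plane, for instance, the gain is exactly $3/4$ of a derivative. The case $s>\beta$ corrects a local regularity theorem of Kutyniok, Mehrmann, and Petersen, since double scattering can create singularities outside the support of $f$. As an application, we prove that the shearlet approximation rate of cartoon-like functions nevertheless survives the linearization, up to an arbitrarily small loss in the exponent.
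\end{abstract}

\noindent {\bf Keywords.} Backscattering, Born approximation, Recovery of singularities, Schr\"odinger equation, Shearlets, Sparse approximation.

\noindent {\bf AMS subject classification.} 35P25, 35R30, 42B37, 42C40, 81U40

\section{Introduction}

In a backscattering experiment, plane waves of all frequencies and directions are sent towards an unknown potential, and only the echo that returns to the source is recorded. The data depend nonlinearly on the potential $f$. If multiple scattering is ignored, they reduce to the Fourier transform of $f$. Applying the inverse Fourier transform to the true data therefore gives a simple reconstruction, the \emph{inverse Born approximation} $f_B$.

The error $f_B-f$ need not be small, but it is smoother than $f$. How much smoother it is, and where, decides which features of $f_B$ can be attributed to the scatterer. In this paper we answer this question in the Sobolev scale.

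\subsection{Recovery of Singularities}

For compactly supported $f\in H^\beta(\R^n)$, one asks for the largest \emph{gain} $\alpha-\beta$ such that $f_B-f\in H^\alpha$. Positive results in dimensions two and three were obtained in \cite{OPS,RV,RR}. In the last of these papers, every gain below $1/2$ is established for all $\beta\ge0$. A result in the H\"older scale can be found in \cite{BFRV}, and conormal singularities are treated in \cite{GU}.

In general dimension, Mero\~no \cite{Me1} proved every gain below $\min\{1,\beta-\frac{n-3}{2}\}$ for $\beta>\frac{n-3}2$. Belti\c{t}\u{a} and Melin \cite{BM} had earlier obtained this exponent for a modified transform in odd dimensions. By means of radial examples, it is also shown in \cite{Me1} that the gain cannot exceed $\min\{1,\beta-\frac{n-4}{2}\}$ if $\beta\ge\frac{n-4}2+\frac2{n+1}$. This leaves a gap of up to half a derivative. In \cite{Me2}, the upper bound is shown to be sharp for the quadratic term of the Born series of radial potentials, and a gain of one derivative for $\beta>\frac{n-2}2$ is described as the expected optimal result.

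We show that the optimal gain is
\begin{equation}\label{eq:gain}
\min\Big\{1,\ \frac{2\beta+5-n}{4},\ \beta-\frac{n-4}{2}\Big\},
\end{equation}
and that it is attained unless $\beta=\frac{n-1}2$, see Corollary \ref{cor:global}. For $\frac{n-3}2<\beta<\frac{n-1}2$, the value \eqref{eq:gain} lies strictly between the two bounds of \cite{Me1}. In particular, the gain of one derivative fails for every $\beta<\frac{n-1}2$.

\subsection{Local Regularity and Cartoon-Like Scatterers}

Global results say little about a scatterer which is smooth except for a jump along a curve. This led Kutyniok, Mehrmann, and Petersen \cite{KMP} to the local question. Let $H^s(x_0)$ denote the distributions which are in $H^s$ near $x_0$. Their main theorem \cite[Thm.~4.3]{KMP} states that, for integers $s\ge2$, a real, compactly supported $f\in L^2(\R^2)\cap H^{s+\varepsilon}(x_0)$ has $f_B\in H^s(x_0)$. They also ask whether the loss of $\varepsilon$ is needed.

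Our main result, Theorem \ref{thm:main}, shows that for $f\in H^\beta(\R^n)\cap H^s(x_0)$ the optimal Sobolev exponent of $f_B-f$ at $x_0$ is
\begin{equation}\label{eq:exponent}
\min\Big\{s+1,\ s+\frac{2\beta+5-n}{4},\ 2\beta+2-\frac n2\Big\}.
\end{equation}
Each entry has its own cause. The first comes from the phase shift of a wave which crosses the potential on its way to $x_0$. The second comes from the same effect for a potential concentrated on a thin tube. The third comes from two reflections far from $x_0$, which the linearization mistakes for one reflection at $x_0$.

The third entry does not depend on $s$. Hence \cite[Thm.~4.3]{KMP} is not correct as stated. Its conclusion holds for all potentials in $H^\beta(\R^2)$ precisely when $s\le2\beta+1$, and then it holds with $\varepsilon=0$, for non-integer $s$, and with a converse. The purpose of that theorem was to justify shearlet regularization for the \emph{cartoon-like functions} of \cite{Do}. We recover this application in Theorem \ref{thm:cartoon}, which proves the approximation rate observed numerically in \cite{KMP}, up to an arbitrarily small loss in the exponent.

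\subsection{Multiple Scattering and the Schr\"odinger Group}

The estimates in \cite{RV,RR,Me1,Me2} are based on integrals over Ewald spheres. We instead write each resolvent as a time integral of $e^{it\Delta}$. At frequency $N$, only times of order at most $1/N$ matter. A similar truncation, for the wave group, is used in \cite{BM}.

All terms of order at least three are then controlled by the Hilbert--Schmidt norm of $g\,e^{it\Delta}f$. Bounds of this kind have been applied to the Dyson series in \cite{FLLS}. The quadratic term is an interaction of three Schr\"odinger waves, related to the convolution estimates of \cite{Tao,BHT}. To avoid logarithmic losses there, we use a trilinear variant of the bisection argument of Christ and Kiselev \cite{CK}.

\subsection{Outline of the Paper}

Section \ref{sec:problem} introduces the Born series and its time-dependent representation. The individual terms are estimated in Section \ref{sec:estimates}. Theorem \ref{thm:main} and its corollaries are stated and proved in Subsection \ref{subsec:local}, and cartoon-like scatterers are the subject of Subsection \ref{subsec:sparse}.

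\section{The Backscattering Problem of the Schr\"odinger Equation}\label{sec:problem}

In this section we define $f_B$ and reduce its analysis to finitely many explicit multilinear operators. Throughout the paper we write $\gamma(b):=b+2-\frac n2$ and assume
\begin{equation}\label{eq:standing}
n\ge2,\qquad \beta\ge0,\qquad \gamma:=\gamma(\beta)>0 .
\end{equation}
Potentials may be complex valued. We use the Fourier transform $\widehat g(\xi)=\int e^{-ix\cdot\xi}g(x)\,dx$ and write $x=(x_1,x')\in\R\times\R^{n-1}$. The letter $N$ denotes a large power of two, and $P_N$ is the usual smooth Littlewood--Paley multiplier, supported in $N/2\le|\eta|\le2N$. By $g_{\le r}$, $g_{>r}$, and $g_{(r,r']}$ we mean the functions obtained by restricting $\widehat g$ to the indicated range of $|\xi|$. For dyadic $M\ge2$ we set $\Pi_Mg=g_{(M/2,M]}$, and $\Pi_1g=g_{\le1}$. Constants implicit in $\lesssim$ never depend on $N$.

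\subsection{The Inverse Problem}

Let $f\in H^\beta(\R^n)$ be supported in an open ball $\Omega$ of diameter $d$. For $\eta\ne0$, put $k=|\eta|/2$ and $u_\eta(x)=e^{-i\eta\cdot x/2}$. The outgoing solution of $\Delta u+(f+k^2)u=0$ with incident wave $u_\eta$, and the \emph{backscattering amplitude}, are given by
\[
u=u_\eta+R_k(fu),\qquad A(\eta)=\int u_\eta\, f\,u\,dx,\qquad\text{where } R_k=(-\Delta-k^2-i0)^{-1}.
\]
We recall the resolvent estimate of Kenig, Ruiz, and Sogge \cite{KRS}, see \cite{Fr} for $n=2$:
\begin{equation}\label{eq:KRS}
\|R_k\|_{L^{q'}\to L^q}\le Ck^{\frac np-2}\qquad\text{for }\ \frac n2<p\le\frac{n+1}2,\quad q=\frac{2p}{p-1}.
\end{equation}
By \eqref{eq:standing} and the Sobolev embedding, $\|f\|_p\lesssim\|f\|_{H^\beta}$ for some such $p$, and multiplication by $f$ maps $L^q$ to $L^{q'}$. Hence $u$ is given by a Neumann series for large $k$. The \emph{inverse Born approximation} is defined by $\widehat{f_B}=A$ for large $|\eta|$, and by $\widehat{f_B}=\widehat f$ on the remaining ball. Any other choice at low frequencies changes $f_B$ by a smooth function. Up to this and to normalization, the definition is that of \cite{OPS,KMP,Me1}.

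For $j\ge2$ and $f_1,\dots,f_j\in H^\beta$ supported in $\Omega$, define $Q_j(f_1,\dots,f_j)$ by
\begin{equation}\label{eq:Qj}
\widehat{Q_j}(\eta)=\int u_\eta\, f_jR_kf_{j-1}\cdots R_kf_1u_\eta\,dx\quad\text{for }|\eta|\ge1,
\end{equation}
and $\widehat{Q_j}(\eta)=0$ otherwise. Reversing the order of the arguments does not change $Q_j$. From \eqref{eq:KRS} we obtain
\begin{equation}\label{eq:pointwise}
|\widehat{Q_j}(\eta)|\le C^j|\eta|^{-(j-1)(2-\frac np)}\prod_a\|f_a\|_{H^\beta}.
\end{equation}
Consequently, for every $\alpha$ there is $J=J(\alpha,\beta,n)\ge2$ such that
\begin{equation}\label{eq:series}
f_B-f-\sum_{j=2}^JQ_j(f,\dots,f)\in H^\alpha(\R^n).
\end{equation}

\subsection{A Time-Dependent Representation}

Let $U(t)=e^{it\Delta}$, which has the kernel $(4\pi it)^{-n/2}e^{i|x-y|^2/4t}$. Fix $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[0,4d]$, and set
\[
R_k^N=i\int_0^\infty\chi(Nt)e^{itk^2}U(t)\,dt .
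\]
For Schwartz functions, we define $Q_j^N$ by the formula in \eqref{eq:Qj}, for all $\eta$, with $R_k^N$ in place of $R_k$. Thus
\begin{equation}\label{eq:QjN}
Q_j^N=i^{j-1}\int_{(0,\infty)^{j-1}}\prod_a\chi(Nt_a)\,B_t\,dt,
\end{equation}
where $B_t=B_t(f_1,\dots,f_j)$ is given by
\begin{equation}\label{eq:Bop}
\widehat{B_t}(\eta)=e^{ik^2\sum_at_a}\int u_\eta\,f_jU(t_{j-1})f_{j-1}\cdots U(t_1)f_1u_\eta\,dx .
\end{equation}
Put $t_{ab}=t_{ba}=t_a+\dots+t_{b-1}$ for $a<b$. Expanding each $f_a$ in plane waves and using $k^2-|\xi-\eta/2|^2=\xi\cdot(\eta-\xi)$, we find
\[
B_t(x)=(2\pi)^{-nj}\int\exp\Big(ix\cdot\sum_a\xi_a+i\sum_{a<b}t_{ab}\,\xi_a\cdot\xi_b\Big)\prod_a\widehat{f_a}(\xi_a)\,d\xi_a .
\]
Integration in one of the variables $\xi_a$ yields, with a real phase $\Theta$,
\begin{equation}\label{eq:translate}
B_t(x)=(2\pi)^{-n(j-1)}\int e^{i\Theta}f_a\Big(x+\sum_{b\ne a}t_{ab}\xi_b\Big)\prod_{b\ne a}\widehat{f_b}(\xi_b)\,d\xi_b .
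\end{equation}
For $j=2$, with $m_N(\tau)=i\int_0^\infty\chi(Nt)e^{it\tau}dt$, we have
\begin{equation}\label{eq:multiplier}
\widehat{Q_2^N(f,g)}(\eta)=(2\pi)^{-n}\int m_N\big((\eta-\zeta)\cdot\zeta\big)\widehat f(\eta-\zeta)\widehat g(\zeta)\,d\zeta,\qquad|m_N(\tau)|\lesssim\frac1{N+|\tau|}.
\end{equation}
The map $(f_1,\dots,f_j)\mapsto\widehat{Q_j^N}$ extends continuously from $(H^\beta)^j$ to $L^2_{loc}$. This follows from \eqref{eq:multiplier} for $j=2$, and from Proposition \ref{prop:higher} below and a dyadic decomposition for $j\ge3$. We use this extension without further comment.

\begin{lemma}\label{lem:truncation}
If $f_1,\dots,f_j\in H^\beta$ are supported in $\Omega$, then for every $L$
\[
|\widehat{Q_j}(\eta)-\widehat{Q_j^N}(\eta)|\le C_LN^{-L}\prod_a\|f_a\|_{H^\beta}\qquad\text{for a.e. $\eta$ with } N/2\le|\eta|\le2N .
\]
\end{lemma}
\begin{proof}
By density we may take $f_a\in C_c^\infty(\Omega)$. The kernel of $R_k-R_k^N$ is the oscillatory integral
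\[
c_nN^{\frac n2-1}\int_0^\infty(1-\chi(r))\,r^{-\frac n2}\exp\Big(iN\Big(r\frac{k^2}{N^2}+\frac{|x-y|^2}{4r}\Big)\Big)dr .
\]
For $x,y\in\Omega$, $k\ge N/4$, and $r\ge4d$, the $r$-derivative of the inner bracket is at least $3/64$. Each integration by parts gains a factor $(Nr)^{-1}$, so the kernel is $O(N^{-L})$ on $\Omega\times\Omega$. Now replace the resolvents in \eqref{eq:Qj} one at a time and use \eqref{eq:KRS}.
\end{proof}

\section{Estimates for Multiple Scattering}\label{sec:estimates}

In this section we estimate the operators $Q_j^N$ in $L^2$. For $j\ge3$, a bound at fixed time is sufficient. For $j=2$, the oscillation in time has to be exploited.

\subsection{Terms of Order at Least Three}

\begin{lemma}\label{lem:dispersive}
For $j\ge3$ and Schwartz functions $f_a$, we have $\|B_t\|_2\lesssim\prod_{a<j}t_a^{-n/4}\prod_a\|f_a\|_2$.
\end{lemma}
\begin{proof}
Let $\|f_a\|_2=1$, and put $U_a=U(t_a)$ and $T_a=f_{a+1}U_af_a$. The Hilbert--Schmidt norm of $T_a$ equals $(4\pi t_a)^{-n/2}$. It dominates the operator norm, and Plancherel's identity gives
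\begin{equation}\label{eq:HS}
\Big(\int\|T_au_\eta\|_2^2\,d\eta\Big)^{1/2}=C\,t_a^{-n/2}.
\end{equation}
The same holds for the transpose $T_a^\top$. Let $\pi_{\rm odd}$ and $\pi_{\rm even}$ be the products of $t_a^{-n/2}$ over the odd and the even indices $a<j$. We have to show that $\|B_t\|_2^2\lesssim\pi_{\rm odd}\pi_{\rm even}$. By \eqref{eq:Bop}, $|\widehat{B_t}(\eta)|=|\int u_\eta Wu_\eta\,dx|$ with $W=f_jU_{j-1}\cdots U_1f_1$.

If $j$ is odd, then $W=f_jU_{j-1}T_{j-2}\cdots U_2T_1$. Hence $|\widehat{B_t}(\eta)|$ is at most $\|T_1u_\eta\|_2$ times the product of the norms $\|T_a\|$ over odd $a\ge3$, and $\|B_t\|_2\lesssim\pi_{\rm odd}$ by \eqref{eq:HS}. Transposing $W$ gives $\|B_t\|_2\lesssim\pi_{\rm even}$.

If $j\ge4$ is even, then $W=T_{j-1}U_{j-2}\cdots U_2T_1$. Hence $|\widehat{B_t}(\eta)|$ is at most $\|T_{j-1}^\top u_\eta\|_2\|T_1u_\eta\|_2$ times the norms of the remaining $T_a$ with $a$ odd, and $\|\widehat{B_t}\|_1\lesssim\pi_{\rm odd}$. The grouping $W=f_jU_{j-1}T_{j-2}\cdots T_2U_1f_1$ gives $\|\widehat{B_t}\|_\infty\lesssim\pi_{\rm even}$. The product of these two norms dominates $\|\widehat{B_t}\|_2^2$.
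\end{proof}

We call an exponent $b$ \emph{admissible} if $0\le b\le n/2$ and $\gamma(b)>0$. If $\beta>0$, there is an admissible $b<\beta$. If $\beta=0$, then $n\le3$ and $b=0$ is admissible.

\begin{proposition}\label{prop:higher}
Let $j\ge3$, let $1\le a\le j$, and let $b$ be admissible. If $\widehat{f_l}$ is supported in $|\xi|\le M_l$ for all $l\ne a$, then
\[
\|Q_j^N(f_1,\dots,f_j)\|_2\lesssim N^{-(j-1)\gamma(b)/2}\prod_{l\ne a}M_l^b\prod_l\|f_l\|_2 .
\]
For $b=0$, no assumption on the supports is needed.
\end{proposition}
\begin{proof}
Let $\|f_l\|_2=1$. By \eqref{eq:translate}, $\|B_t\|_2\le\prod_{l\ne a}\|\widehat{f_l}\|_1\lesssim\prod_{l\ne a}M_l^{n/2}$. The geometric mean of this bound, with weight $2b/n$, and the bound of Lemma \ref{lem:dispersive} is
\[
\|B_t\|_2\lesssim\prod_{l\ne a}M_l^b\prod_{l<j}t_l^{\gamma(b)/2-1}.
\]
It remains to integrate over $0<t_l\lesssim1/N$ in \eqref{eq:QjN}.
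\end{proof}

\subsection{The Quadratic Term}

The multiplier in \eqref{eq:multiplier} is largest when the two frequencies are orthogonal. We start with an estimate on this set, using a parametrization familiar from Carleman's representation of the Boltzmann collision operator. Here $\delta_0$ denotes the Dirac measure.

\begin{lemma}\label{lem:resonant}
For nonnegative Borel functions $F,G,H$ on $\R^n$,
\[
\iint\delta_0(\xi\cdot\zeta)F(\xi)G(\zeta)H(\xi+\zeta)\,d\xi\,d\zeta\lesssim\big\||\xi|^{-\frac12}F\big\|_2\,\big\||\zeta|^{\frac{n-3}2}G\big\|_2\,\|H\|_2 .
\]
\end{lemma}
\begin{proof}
In polar coordinates $\zeta=r\omega$, the left hand side equals
\[
\int_{\Sph^{n-1}}\int_0^\infty\int_{\omega^\perp}r^{n-2}G(r\omega)F(\xi)H(\xi+r\omega)\,d\xi\,dr\,d\omega .
\]
For fixed $\omega$, the map $(\xi,r)\mapsto\xi+r\omega$ is an isometry onto a half space. So the two inner integrals are at most
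\[
\|H\|_2\Big(\int_0^\infty r^{2n-4}G(r\omega)^2dr\Big)^{1/2}\Big(\int_{\omega^\perp}F^2\Big)^{1/2}.
\]
Now apply the Cauchy--Schwarz inequality in $\omega$ and use $\int_{\Sph^{n-1}}\int_{\omega^\perp}F^2=|\Sph^{n-2}|\int F^2|\xi|^{-1}d\xi$.
\end{proof}

This lemma corresponds to integrating $B_t$ over all $t\in\R$. The next one shows that the integral can be truncated without loss.

\begin{lemma}\label{lem:halfline}
Let $K\ge1$ and $f,g\in L^2$. If $\widehat f$ is supported in $1/K\le|\xi|\le K$ and $\widehat g$ in $|\zeta|\le K$, then
\[
\sup_{T>0}\Big\|\int_0^TB_t(f,g)\,dt\Big\|_2\le C_K\|f\|_2\,\big\||\zeta|^{\frac{n-3}2}\widehat g\big\|_2 .
\]
\end{lemma}
\begin{proof}
\emph{Reduction to a sector}: Put $\kappa=1/(8K^2)$. After a finite partition and a rotation, $\widehat f$ is supported in $|\xi-\rho e_1|\le\kappa\rho/2$ for some $\rho\in[1/K,K]$. Where $|\zeta_1|\ge\kappa|\zeta|$, we have $|\xi\cdot\zeta|\gtrsim|\zeta|$, and hence $|\int_0^Te^{it\xi\cdot\zeta}dt|\lesssim|\zeta|^{-1}$. By Young's inequality, this part of $g$ contributes at most $C\|f\|_2\||\zeta|^{-1}\widehat g\|_1$. This is acceptable, because $|\zeta|^{1-n}$ is locally integrable.

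We may thus assume that $|\zeta_1|\le\kappa|\zeta|\le\rho/8$ on $\supp\widehat g$. Choose $a\in C_c^\infty(\R^{2n})$ with $0\le a\le1$, equal to $1$ on $\supp\widehat f\times\supp\widehat g$, and supported where $|\xi-\rho e_1|\le\rho/4$, $|\zeta_1|\le\rho/4$, and $|\zeta|\le2K$. On $\supp a$ we have
\begin{equation}\label{eq:signs}
\xi_1\ge\rho/2\qquad\text{and}\qquad\xi_1-\zeta_1\ge\rho/2 .
\end{equation}
Define
\[
\Lambda_t(f,g,h)=\iint a(\xi,\zeta)e^{it\xi\cdot\zeta}\widehat f(\xi)\widehat g(\zeta)\widehat h(-\xi-\zeta)\,d\xi\,d\zeta,\qquad\|g\|_Y=\big\||\zeta'|^{\frac{n-3}2}\widehat g\big\|_2 .
\]
Since $|\zeta'|^{3-n}$ is locally integrable, $|\Lambda_t|\lesssim\|f\|_2\|g\|_Y\|h\|_2$. In our sector $|\zeta'|$ and $|\zeta|$ are comparable. By duality, it is therefore enough to prove
\begin{equation}\label{eq:goal}
\Big|\int_S\Lambda_t(f,g,h)\,dt\Big|\lesssim\|f\|_2\|g\|_Y\|h\|_2
\end{equation}
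for $S=[0,T]$. We do so for all $(f,g,h)\in L^2\times Y\times L^2$, with no conditions on the supports.

\emph{Decomposition into slabs}: For $m\in\Z$, let $f_m,g_m,h_m$ be the restrictions of $f,g,h$ to $m\le x_1<m+1$. These decompositions are orthogonal, also in $Y$. For $l\in\Z^3$ put
\[
\Lambda_t^l=\Lambda_t(f_{l_1},g_{l_2},h_{l_3}),\qquad w_l=\|f_{l_1}\|_2\|g_{l_2}\|_Y\|h_{l_3}\|_2,\qquad\langle l\rangle=1+|l_1-l_3|+|l_2-l_3| .
\]
We claim that, with a large constant $C$,
\begin{equation}\label{eq:slab}
|\Lambda_t^l|\lesssim(\langle l\rangle+|t|)^{-4}w_l\qquad\text{if}\quad
\begin{cases}t\ge0\text{ and }l_2\le\max\{l_1,l_3\},\text{ or}\\ t\le0\text{ and }l_2\ge\min\{l_1,l_3\},\text{ or}\\ |t|\ge C\langle l\rangle.\end{cases}
\end{equation}
To see this, express $\Lambda^l_t$ through the partial Fourier transforms of $f,g,h$ in $x'$, and call the remaining variables $y,z,x\in\R$, respectively. The resulting kernel has modulus $|\iint a\,e^{i\Psi}d\xi_1d\zeta_1|$, where $\Psi=t\xi_1\zeta_1+(x-y)\xi_1+(x-z)\zeta_1$. We have
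\[
\partial_{\zeta_1}\Psi=t\xi_1+x-z,\qquad(\partial_{\zeta_1}-\partial_{\xi_1})\Psi=t(\xi_1-\zeta_1)+y-z .
\]
In each of the three cases, \eqref{eq:signs} gives $1+|\nabla\Psi|\gtrsim|t|$. Since $|x-y|+|x-z|\lesssim|\nabla\Psi|+|t|$, it follows that $1+|\nabla\Psi|\gtrsim\langle l\rangle+|t|$. The second derivatives of $\Psi$ are $O(|t|)$, so integration by parts bounds the kernel by $C(\langle l\rangle+|t|)^{-4}$. Young's inequality in $(\xi',\zeta')$, with $|\zeta'|\le2K$, and the Cauchy--Schwarz inequality now give \eqref{eq:slab}. In particular, for every $l$,
\begin{equation}\label{eq:absolute}
\int_\R|\Lambda_t^l|\,dt\lesssim\langle l\rangle w_l .
\end{equation}
In the next two steps we assume that all nonzero slabs have indices in a finite interval $I_0\subset\Z$. The constants will not depend on $I_0$.

\emph{The case $S=\R$}: By \eqref{eq:absolute} and density, we may assume that the partial Fourier transforms are smooth and compactly supported, and that the one of $g$ vanishes near $\zeta'=0$. Since $\xi\cdot\zeta$ has no critical point on $\supp a$, integration in $t$ replaces $e^{it\xi\cdot\zeta}$ by $2\pi\delta_0(\xi\cdot\zeta)$. On $\supp a$ we have $|\xi|\ge\rho/2$, and $\xi\cdot\zeta=0$ implies $|\zeta_1|\le|\zeta|/4$. Thus Lemma \ref{lem:resonant} gives \eqref{eq:goal} for $S=\R$.

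\emph{The case $S=[0,\infty)$}: Normalize the three norms to one, and give $m\in\Z$ the mass $\mu(m)=\|f_m\|_2^2+\|g_m\|_Y^2+\|h_m\|_2^2$. Every nonempty interval $I\subset I_0$ has a median $m_I$, that is, a point such that the intervals $I_-=\{m\in I:m<m_I\}$ and $I_+=\{m\in I:m>m_I\}$ have mass at most $\mu(I)/2$. Starting from $I_0$, we split repeatedly in this way. The intervals of generation $\nu$ are disjoint and have mass at most $3\cdot2^{-\nu}$. Hence the sum of $\mu(I)^{3/2}$ over all intervals obtained is bounded by an absolute constant.

Each $l\in I_0^3$ lies in $I^3\setminus(I_-^3\cup I_+^3)$ for exactly one of these intervals, and then $\min_il_i\le m_I\le\max_il_i$. We put $l$ into a set $E$ if $l_2>m_I$, or if $l_2=m_I>l_1$. Then $E$ contains every $l$ with $l_2>\max\{l_1,l_3\}$ and no $l$ with $l_2<\min\{l_1,l_3\}$. We write
\[
\int_0^\infty\Lambda_t\,dt=\sum_{l\in E}\int_\R\Lambda_t^l\,dt-\sum_{l\in E}\int_{-\infty}^0\Lambda_t^l\,dt+\sum_{l\notin E}\int_0^\infty\Lambda_t^l\,dt .
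\]
By \eqref{eq:slab}, the last two sums are bounded by $C\sum_l\langle l\rangle^{-3}w_l\lesssim1$. The elements of $E$ which belong to a given $I$ form a disjoint union of at most $27$ product sets, with factors among $I_-$, $\{m_I\}$, and $I_+$. By the case $S=\R$, each product set contributes $O(\mu(I)^{3/2})$ to the first sum. This proves \eqref{eq:goal} for $S=[0,\infty)$.

\emph{The case $S=[0,T]$}: Let $\widehat f,\widehat h\in C_c^\infty(\R^n)$ and $\widehat g\in C_c^\infty(\{\zeta'\ne0\})$. The norms of the slabs decay rapidly, so \eqref{eq:absolute} extends the previous step to such triples. Since $2\xi\cdot\zeta=|\xi+\zeta|^2-|\xi|^2-|\zeta|^2$, we have
\[
\Lambda_{t+T}(f,g,h)=\Lambda_t\big(U(T/2)f,\,U(T/2)g,\,U(-T/2)h\big).
\]
The group $U$ preserves this class of triples and the three norms. Thus \eqref{eq:goal} holds for $S=[T,\infty)$, and by subtraction for $S=[0,T]$. The general case follows by density.
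\end{proof}

We combine this with a simpler bound, which is better when $g$ has frequencies below $\sqrt N$. It corresponds to the exponent obtained in \cite{BM,Me1}.

\begin{proposition}\label{prop:quadratic}
Let $f,g\in L^2$.
\begin{itemize}
\item[(a)] If $\widehat g$ is supported in $|\zeta|\le M$, then $\|P_NQ_2^N(f,g)\|_2\lesssim N^{-1}M^{\frac{n-1}2}\|f\|_2\|g\|_2$.
\item[(b)] If $\widehat f$ is supported in $N/K\le|\xi|\le KN$ and $\widehat g$ in $|\zeta|\le KN$, then
\[
\|Q_2^N(f,g)\|_2\le C_KN^{-\frac12}\|f\|_2\,\big\||\zeta|^{\frac{n-3}2}\widehat g\big\|_2 .
\]
\end{itemize}
\end{proposition}
\begin{proof}
(a) With $r=|\zeta-\eta/2|$, we have $|(\eta-\zeta)\cdot\zeta|\ge k|k-r|$, and $k\ge N/4$ on the support of $P_N$. Any sphere meets the ball $|\zeta|\le M$ in a set of area $O(M^{n-1})$. Hence
\[
\int_{|\zeta|\le M}|m_N((\eta-\zeta)\cdot\zeta)|^2d\zeta\lesssim N^{-2}M^{n-1}\int_0^\infty\frac{dr}{(1+|k-r|)^2}\lesssim N^{-2}M^{n-1}.
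\]
Apply the Cauchy--Schwarz inequality in \eqref{eq:multiplier} and integrate in $\eta$.

(b) We have $Q_2^N=-i\int_0^\infty\chi'(r)\int_0^{r/N}B_t\,dt\,dr$. The claim follows from Lemma \ref{lem:halfline} and the scaling identity $B_t(f(N\cdot),g(N\cdot))(x)=B_{N^2t}(f,g)(Nx)$.
\end{proof}

\section{The Inverse Born Approximation}

We now determine the regularity of $f_B-f$, and afterwards turn to the model of cartoon-like scatterers.

\subsection{Sharp Local Regularity}\label{subsec:local}

\begin{theorem}\label{thm:main}
Let $n\ge2$, $\beta\ge0$, $\beta>\frac n2-2$, $s\ge\beta$, $\alpha\in\R$, and $x_0\in\R^n$. Then the following are equivalent.
\begin{itemize}
\item[(i)] $f_B-f\in H^\alpha(x_0)$ for every compactly supported $f\in H^\beta(\R^n)\cap H^s(x_0)$.
\item[(ii)] $f_B-f\in H^\alpha(x_0)$ for every real valued, compactly supported $f\in H^\beta(\R^n)\cap H^s(x_0)$.
\item[(iii)] We have
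\[
\alpha\le\min\Big\{s+1,\ s+\frac{2\beta+5-n}4,\ 2\beta+2-\frac n2\Big\},
\]
and in addition $\alpha<s+1$ if $\beta=\frac{n-1}2$.
\end{itemize}
\end{theorem}

\begin{proof}
By translation invariance we may take $x_0=0$. Clearly (i) implies (ii).

We first show that (iii) implies (i). Since $s\ge\beta$, condition (iii) gives
\begin{equation}\label{eq:conditions}
\alpha-s\le\min\Big\{1,\frac\gamma2+\frac14,\gamma\Big\}\qquad\text{and}\qquad\alpha\le\beta+\gamma .
\end{equation}
Choose $\rho>0$ and $\phi\in C_c^\infty$ such that $\phi=1$ on $B(0,3\rho)$ and $\phi f\in H^s$. Let $\varphi\in C_c^\infty(B(0,\rho))$ equal $1$ near $0$. We write $\sigma_N$ for any sequence which is square summable over dyadic $N$. By \eqref{eq:series} and Lemma \ref{lem:truncation}, it suffices to prove, for each fixed $j\ge2$, that
\begin{equation}\label{eq:target}
\|\varphi P_NQ_j^N(f,\dots,f)\|_2\lesssim N^{-\alpha}\sigma_N .
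\end{equation}
Indeed, $\varphi P_NQ_j$ has frequencies comparable to $N$ up to rapidly decaying errors, so \eqref{eq:target} implies $\varphi Q_j\in H^\alpha$.

Choose $0<c<1/(4j)$ so small that $|\sum_{b\ne a}t_{ab}\xi_b|\le\rho$ whenever $|\xi_b|\le cN$ and $t$ lies in the support of the integrand of \eqref{eq:QjN}. We split each argument as $f=f_{\le cN}+f_{>cN}$ and call the two parts \emph{low} and \emph{high}. A term with only low arguments is annihilated by $P_N$.

\emph{Terms with exactly one high argument}: We claim that, if $\|v\|_{H^\beta}\lesssim1$ and $\widehat v$ is supported in $|\xi|\le cN$, then
\begin{equation}\label{eq:onehigh}
\|P_NQ_j^N(v,\dots,v,g,v,\dots,v)\|_2\lesssim N^{s-\alpha}\|g_{(N/4,3N]}\|_2
\end{equation}
for any position of $g$. Only the indicated frequencies of $g$ contribute, so let $g=g_{(N/4,3N]}$ and $\|g\|_2=1$.

For $j=2$, apply Proposition \ref{prop:quadratic}(a) to the dyadic pieces of $v_{\le\sqrt N}$, and part (b) to $v_{>\sqrt N}$. This gives the bound
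\[
N^{-1}\sum_{M<2\sqrt N}M^{\frac{n-1}2-\beta}+N^{-\frac12}\max_{\sqrt N\le r\le N}r^{\frac{n-3}2-\beta}\lesssim N^{-1}+N^{-\frac\gamma2-\frac14}+N^{-\gamma},
\]
where $N^{-1}$ has to be replaced by $N^{-1}\log N$ if $\beta=\frac{n-1}2$. By \eqref{eq:conditions} and the last clause of (iii), this is $O(N^{s-\alpha})$.

For $j\ge3$, we use Proposition \ref{prop:higher} with $f_a=g$. If $\beta=0$, the choice $b=0$ gives $O(N^{-\gamma})$. If $\beta>0$, we decompose $v$ dyadically. For $\beta\ge n/2$, the choice $b=\frac{n-1}2$ gives $O(N^{-3/2})$. For $0<\beta<n/2$, take $0<\varepsilon\le\gamma/3$ such that $\beta\pm\varepsilon$ are admissible. If $j\ge4$, the choice $b=\beta-\varepsilon$ gives $O(N^{-3(\gamma-\varepsilon)/2})=O(N^{-\gamma})$. If $j=3$, we use the better of $b=\beta\pm\varepsilon$ for each pair of dyadic pieces. With $c_M=M^\beta\|\Pi_Mv\|_2$, Schur's test gives
\[
N^{-\gamma}\sum_{M,M'}c_Mc_{M'}\min\Big\{\frac{MM'}N,\frac N{MM'}\Big\}^\varepsilon\lesssim N^{-\gamma}\sum_Mc_M^2\lesssim N^{-\gamma}.
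\]
In view of \eqref{eq:conditions}, this proves \eqref{eq:onehigh}.

Now let $v=f_{\le cN}$. The high argument can be replaced by $f=\phi f+(1-\phi)f$, since the difference is annihilated by $P_N$. By \eqref{eq:onehigh}, $\phi f$ contributes $O(N^{-\alpha}\sigma_N)$. By \eqref{eq:translate} and the choice of $c$, the function $Q_j^N(v,\dots,(1-\phi)f,\dots,v)$ vanishes on $B(0,2\rho)$, and its $L^2$-norm is polynomially bounded in $N$. Applying $\varphi P_N$ to it thus gives $O(N^{-\infty})$.

\emph{Terms with at least two high arguments}: We show that, after applying $P_N$, these terms are $O(N^{-\beta-\gamma}\sigma_N)$ in $L^2(\R^n)$. This suffices by \eqref{eq:conditions}.

Let $j=2$, and split $f_{>cN}=f_{(cN,4N]}+f_{>4N}$. If both arguments are $f_{(cN,4N]}$, we use Proposition \ref{prop:quadratic}(b). For the other terms we note that
\begin{equation}\label{eq:nonresonant}
|m_N(\xi\cdot(\eta-\xi))|\lesssim|\xi|^{-2}\qquad\text{for }|\xi|\ge4N,\ |\eta|\le2N,
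\end{equation}
and apply the Cauchy--Schwarz inequality in \eqref{eq:multiplier}. Together,
\begin{equation}\label{eq:twohigh}
\|P_NQ_2^N(f_{>cN},f_{>cN})\|_2\lesssim N^{\frac n2-2}\|f_{>cN}\|_2\Big(\|f_{(cN,4N]}\|_2+N^2\big\||\xi|^{-2}\widehat{f_{>4N}}\big\|_2\Big).
\end{equation}
The first norm is $O(N^{-\beta})$ and the bracket is $O(N^{-\beta}\sigma_N)$, as required.

Let $j\ge3$ and $\beta>0$, and choose an admissible $b<\beta$. We take one high argument as $f_a$ in Proposition \ref{prop:higher} and decompose all others dyadically. A second high argument contributes $\sum_MM^b\|\Pi_Mf_{>cN}\|_2\lesssim N^{b-\beta}$, and the remaining arguments contribute $O(1)$. The term is thus bounded by
\[
CN^{-\gamma(b)}N^{b-\beta}\|f_{>cN}\|_2=CN^{-\gamma}\|f_{>cN}\|_2 .
\]
Since $\beta>0$, the sequence $N^\beta\|f_{>cN}\|_2$ is square summable.

Let $j\ge3$ and $\beta=0$, so that $n\le3$. For $j\ge4$, Proposition \ref{prop:higher} gives $O(N^{-3\gamma/2})$. For $j=3$, one of the outer arguments is high, and by symmetry we may assume that it is $f_1$. Its part $f_{(cN,4N]}$ contributes $O(N^{-\gamma}\sigma_N)$ by Proposition \ref{prop:higher}. It remains to consider $f_1=\Pi_Mf$ with $M\ge8N$. We write
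\[
\widehat{Q_3^N}(\eta)=i\int_0^\infty\chi(Nt)e^{itk^2}\int R_k^N(f_1u_\eta)\cdot f_2U(t)(f_3u_\eta)\,dx\,dt .
\]
By \eqref{eq:nonresonant}, the function $R_k^N(f_1u_\eta)$ is $O(M^{-2})$ in $L^2$ and $O(M^{n/2-2})$ in $L^\infty$. The function $f_2U(t)(f_3u_\eta)$ is $O(1)$ in $L^1$, and by \eqref{eq:HS} it is $O(t^{-n/2})$ in $L^2(dx\,d\eta)$. So the norm of the inner integral in $L^2(|\eta|\le2N)$ is at most a constant times
\[
M^{-2}\min\{t^{-\frac n2},(MN)^{\frac n2}\}\le M^{-2}t^{-\frac34}(MN)^{\frac n2-\frac34}.
\]
Integrating in $t$ and summing over $M$ gives $O(N^{n-15/4})=O(N^{-\gamma-1/4})$. This completes the proof of \eqref{eq:target}, and hence of (i).

\medskip
We now assume (ii) and derive (iii).

\emph{Reduction to a bilinear inequality}: Take $\Omega=B(0,5)$. Let $X_0$ be the Banach space of functions in $H^\beta$ supported in $\frac12\le|x|\le4$, and let $X_1$ be that of functions in $H^s$ supported in $|x|\le\frac14$. As in \cite{Me1}, we isolate the quadratic term by scaling the potential. For real $f\in X_0+X_1$, (ii) and \eqref{eq:series} show that $\sum_{j=2}^J\lambda^jQ_j(f,\dots,f)\in H^\alpha(0)$ for every real $\lambda$. Inverting a Vandermonde matrix gives $Q_2(f,f)\in H^\alpha(0)$. Since $Q_2$ is symmetric and complex bilinear, $Q_2(f,g)\in H^\alpha(0)$ for all complex $f\in X_i$ and $g\in X_0$, where $i\in\{0,1\}$.

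Fix $\varphi\in C_c^\infty$ equal to $1$ near $0$. For positive integers $m,m'$, the sets
\[
\{(f,g)\in X_i\times X_0:\|\varphi(m\,\cdot)Q_2(f,g)\|_{H^\alpha}\le m'\}
\]
are closed by \eqref{eq:pointwise}, and they cover $X_i\times X_0$. By Baire's theorem one of them has an interior point. Bilinearity then yields $r_0\in(0,\frac14)$ and $C$ such that
\begin{equation}\label{eq:test}
\Big|\int Q_2(f,g)\,h\,dx\Big|\le C\|f\|_{X_i}\|g\|_{X_0}\|h\|_{H^{-\alpha}}\qquad\text{for all }h\in C_c^\infty(B(0,r_0)).
\end{equation}
We test \eqref{eq:test} with two families. In both, all norms are polynomially bounded in $N$, and the $L^1$-norm of $\widehat h$ outside $N/2\le|\eta|\le2N$ is $O(N^{-\infty})$. By \eqref{eq:pointwise}, \eqref{eq:multiplier}, and Lemma \ref{lem:truncation}, the left hand side of \eqref{eq:test} is then $|\mathcal I|+O(N^{-\infty})$, where
\[
\mathcal I=(2\pi)^{-2n}\int_0^\infty\chi(Nt)\iint e^{it\xi\cdot\zeta}\widehat f(\xi)\widehat g(\zeta)\widehat h(-\xi-\zeta)\,d\xi\,d\zeta\,dt .
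\]

\emph{Transmission through a tube}: The first family is of Knapp type. Let $\psi\in C_c^\infty(B(0,r_0))$ be real with $\|\psi\|_2=1$, and let $w\in C_c^\infty(\{1<x_1<2,\ |x'|<1\})$. For $1\le\mu\le\sqrt N$, put
\[
f(x)=e^{iNx_1}\psi(x_1,\mu x'),\qquad g(x)=w(x_1,\mu x'),\qquad h=\overline f .
\]
We substitute $t=r/N$ and replace $\xi,\zeta$ by $(N+\xi_1,\mu\xi')$ and $(\zeta_1,\mu\zeta')$. The phase becomes $r\zeta_1+\frac rN(\xi_1\zeta_1+\mu^2\xi'\cdot\zeta')$. Therefore
\[
\mathcal I=N^{-1}\mu^{1-n}\big(\mathcal I_0+O(\mu^2/N)\big),\qquad\mathcal I_0=\int\psi(x)^2\int_0^\infty w(x+re_1)\,dr\,dx .
\]
For large $N$ we have $\|f\|_{H^s}\|h\|_{H^{-\alpha}}\le2N^{s-\alpha}\mu^{1-n}$, and $\|g\|_{H^\beta}\le\mu^{\beta-\frac{n-1}2}\|w\|_{H^\beta}$. So \eqref{eq:test} with $i=1$ gives
\begin{equation}\label{eq:tube}
|\mathcal I_0|\le2C\,N^{s+1-\alpha}\mu^{\beta-\frac{n-1}2}\|w\|_{H^\beta}+O(\mu^2/N),
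\end{equation}
where only the constant in the last term depends on $\psi$ and $w$.

Fix $\psi$ and $w$ with $\mathcal I_0\ne0$, and let $N\to\infty$. The choice $\mu=1$ shows that $\alpha\le s+1$. The choice $\mu=\kappa\sqrt N$, with $\kappa>0$ small and fixed, shows that $\alpha\le s+\frac{2\beta+5-n}4$.

If $\alpha=s+1$, then \eqref{eq:tube} with $\mu=1$ gives $|\mathcal I_0|\le2C\|w\|_{H^\beta}$ for all $\psi$ and $w$. Let $\psi^2$ tend to the Dirac measure, and take $w=w_1(x_1)w_2(x')$ with $w_1$ fixed and $\int w_1=1$. We obtain $|w_2(0)|\lesssim\|w_2\|_{H^\beta(\R^{n-1})}$ for all test functions $w_2$ on the unit ball. This is false for $\beta=\frac{n-1}2$.

\emph{Two distant reflections}: Let $F,G,H\in C_c^\infty$ be nonnegative, supported in the balls of radius $r_0/2$ about $e_1$, $e_2$, and $e_1+e_2$, respectively, and positive at the centers. With $\theta(\xi)=\frac12|\xi|^2-(e_1+e_2)\cdot\xi$, define
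\[
\widehat f(N\xi)=F(\xi)e^{iN\theta(\xi)},\qquad\widehat g(N\xi)=G(\xi)e^{iN\theta(\xi)},\qquad\widehat h(-N\xi)=H(\xi)e^{-iN\theta(\xi)} .
\]
In each of the three inverse Fourier integrals, the phase is stationary only if $x=e_1+e_2-\xi$. We may therefore cut off $f$, $g$, and $h$ smoothly to the balls of radius $r_0$ about $e_2$, $e_1$, and $0$, with errors $O(N^{-\infty})$ in every Schwartz seminorm. Thus \eqref{eq:test} applies with $i=0$, and its right hand side is $O(N^{2\beta-\alpha+3n/2})$.

On the other hand, $\theta(\xi)+\theta(\zeta)-\theta(\xi+\zeta)=-\xi\cdot\zeta$. With $\tau=N^2t-N$ we obtain
\[
\mathcal I=\frac{N^{2n-2}}{(2\pi)^{2n}}\int_{-N}^\infty\chi\Big(1+\frac\tau N\Big)V(\tau)\,d\tau,\qquad V(\tau)=\iint e^{i\tau\xi\cdot\zeta}F(\xi)G(\zeta)H(\xi+\zeta)\,d\xi\,d\zeta .
\]
The function $V$ decays rapidly, because $\xi\cdot\zeta$ has no critical point on the support of the integrand. As $N\to\infty$, the integral in $\tau$ converges to
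\[
2\pi\iint\delta_0(\xi\cdot\zeta)F(\xi)G(\zeta)H(\xi+\zeta)\,d\xi\,d\zeta>0 .
\]
Hence $2n-2\le2\beta-\alpha+\frac{3n}2$, that is, $\alpha\le2\beta+2-\frac n2$. This proves (iii).
\end{proof}

The case $s=\beta$ answers the global question.

\begin{corollary}\label{cor:global}
Assume \eqref{eq:standing}. Then $f_B-f\in H^\alpha(\R^n)$ holds for all compactly supported $f\in H^\beta(\R^n)$ if and only if $\alpha-\beta$ is at most the number \eqref{eq:gain}, with strict inequality when $\beta=\frac{n-1}2$. The same is true with $H^\alpha_{loc}$ in place of $H^\alpha$, and for real valued potentials.
\end{corollary}
\begin{proof}
Necessity follows from Theorem \ref{thm:main} with $s=\beta$. For sufficiency, the proof of \eqref{eq:target} applies with $\phi=\varphi=1$.
\end{proof}

We can also say exactly up to which order $f$ and $f_B$ have the same singularities.

\begin{corollary}\label{cor:local}
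Assume \eqref{eq:standing}, and let $s\ge\beta$ and $x_0\in\R^n$.
\begin{itemize}
\item[(a)] If $s\le2\beta+2-\frac n2$, then every compactly supported $f\in H^\beta(\R^n)$ satisfies
\[
f\in H^s(x_0)\quad\Longleftrightarrow\quad f_B\in H^s(x_0).
\]
\item[(b)] If $s>2\beta+2-\frac n2$, then there is a real valued, compactly supported $f\in H^\beta(\R^n)$ which vanishes near $x_0$ and has $f_B\notin H^s(x_0)$.
\end{itemize}
\end{corollary}
\begin{proof}
(a) If $f\in H^r(x_0)$ with $\beta\le r\le s$, then Theorem \ref{thm:main} gives $f_B-f\in H^{\min\{r+1/4,\,s\}}(x_0)$. The choice $r=s$ proves one implication. Iteration, starting from $r=\beta$, proves the other.

(b) The derivation of \eqref{eq:test} with $i=0$ uses only real potentials in $X_0$, and these vanish near $x_0=0$. If all of them had $f_B\in H^s(0)$, the last step of the proof of Theorem \ref{thm:main} would give $s\le2\beta+2-\frac n2$.
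\end{proof}

\begin{remark}{\rm
For $n=2$ and $\beta=0$, Corollary \ref{cor:local}(b) contradicts \cite[Thm.~4.3]{KMP} for every $s\ge2$. The proof given there treats a term $\mathcal I_{2,2}$, in which both copies of $f$ vanish near $x_0$, as if the operators involved preserved supports. Our example of two distant reflections is of exactly this form.}
\end{remark}

\subsection{Sparse Approximation by Shearlets}\label{subsec:sparse}

From now on $n=2$. The description of $f_B$ for cartoon-like $f$ in \cite[Cor.~4.4]{KMP} relies on the theorem just discussed. We show that the sparsity it was meant to provide can be proved directly.

\begin{definition}
We call $f$ \emph{cartoon-like} if $f=f_0+f_1\mathbf 1_D$, where $f_0,f_1\in C_c^2(\R^2)$ and $D$ is a bounded domain with piecewise $C^2$ boundary.
\end{definition}

A \emph{cone-adapted shearlet system} consists of lattice translates of a scaling function, of the functions
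\[
\psi_{j,l,m}(x)=2^{3j/4}\psi\big((2^jx_1+l2^{j/2}x_2,\ 2^{j/2}x_2)-m\big),\qquad j\ge0,\quad|l|\lesssim2^{j/2},
\]
with $j,l\in\Z$ and $m$ in a fixed lattice, and of a second such family with $x_1$ and $x_2$ exchanged. Let $\Phi$ be a system of this kind which has compactly supported generators and is a frame for $L^2(\R^2)$. We assume that, for some $a>5$,
\begin{equation}\label{eq:generator}
|\widehat\psi(\xi)|\lesssim\min\{1,|\xi_1|^a\}\min\{1,|\xi_1|^{-2}\}\min\{1,|\xi_2|^{-2}\},
\end{equation}
and likewise for the second family. Let $T_\Phi v$ be the sequence of frame coefficients of $v$, and let $E_m(v)$ be the $L^2$-error of best $m$-term approximation of $v$ in the canonical dual frame.

The frames of Kutyniok and Lim \cite{KL} satisfy these assumptions. For their frames and their class of cartoon-like functions, they prove $E_m(f)=O(m^{-1}(\log m)^{3/2})$. The exponent $-1$ is optimal in the sense of \cite{Do}.

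\begin{theorem}\label{thm:cartoon}
Let $f$ be cartoon-like, let $\Phi$ be as above, and let $\varphi\in C_c^\infty(\R^2)$ equal $1$ on $\supp f$. Then $T_\Phi(\varphi f_B-f)\in\ell^p$ for every $p>\frac23$. In particular, for every $\varepsilon>0$,
\[
E_{2m}(\varphi f_B)\le E_m(f)+O(m^{-1+\varepsilon})\qquad\text{as }m\to\infty .
\]
\end{theorem}
\begin{proof}
Put $w=f_B-f$, and let $\Gamma_\delta$ be the $\delta$-neighborhood of $\partial D$. Its area is $O(\delta)$ for $\delta\lesssim1$. Hence $\|f(\cdot+y)-f\|_2^2\lesssim|y|$, which implies $\|f_{>M}\|_2\lesssim M^{-1/2}$. Thus $f\in H^\beta$ for all $\beta<\frac12$, and Corollary \ref{cor:global} gives
\begin{equation}\label{eq:nearedge}
\|P_Nw\|_2\lesssim N^{-\frac32+\varepsilon}.
\end{equation}

\emph{Decay away from the edge}: We claim that
\begin{equation}\label{eq:offedge}
\|P_Nw\|_{L^2(\R^2\setminus\Gamma_\delta)}\lesssim N^{-2}\delta^{-1}\qquad\text{for }N^{-1/2}\le\delta\le1 .
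\end{equation}
As before, it is enough to consider $P_NQ_j^N(f,\dots,f)$ for fixed $j$. This time we split $f$ at frequency $M=c\delta N$, where $c<1/(4j)$ is so small that the translations in \eqref{eq:translate} have length at most $\delta/2$ when $|\xi_b|\le M$.

If exactly one argument is $f_{>M}$, we may replace it by $f$. By \eqref{eq:translate} and $N\delta\ge\sqrt N$, we may further replace it by $f_0+f_1$ when estimating on $D\setminus\Gamma_\delta$, and by $f_0$ on the rest of $\R^2\setminus\Gamma_\delta$, with errors $O(N^{-\infty})$. Both functions lie in $H^2$, so \eqref{eq:onehigh} with $\alpha=s=\beta=0$ gives $O(N^{-2})$.

If at least two arguments are $f_{>M}$, we split them again at frequency $cN$. Only terms containing $f_{>cN}$ survive $P_N$. For $j\ge3$, Proposition \ref{prop:higher} with $b=0$ bounds them by $CN^{-1}N^{-1/2}M^{-1/2}$. For $j=2$, the term with two arguments $f_{>cN}$ is $O(N^{-2})$ by \eqref{eq:twohigh}. In the mixed term, $f_{>cN}$ can be replaced by $f_{(N/4,3N]}$, and Proposition \ref{prop:quadratic}(b) gives $O(N^{-1}M^{-1})$. This proves \eqref{eq:offedge}.

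The same arguments give \eqref{eq:nearedge} and \eqref{eq:offedge} with $N^{-|\nu|}\partial^\nu P_N$ in place of $P_N$. Take a smooth partition of unity adapted to the distance from $\partial D$, at the scales $\delta=2^iN^{-1/2}\le1$, $i\ge0$. We obtain $\varphi P_Nw=\sum_\delta w_{N,\delta}$ with
\begin{equation}\label{eq:pieces}
\supp w_{N,\delta}\subset\Gamma_{C\delta},\qquad\|w_{N,\delta}\|_{H^r}\lesssim N^{r-2+\varepsilon}\delta^{-1}\quad\text{for }0\le r\le3 .
\end{equation}
The low frequencies of $w$ contribute a function in $C_c^\infty$, which we count as a piece with $N=\delta=1$.

\emph{Coefficients at one scale}: We may assume $a\le7$. Put $r=\frac{a-1}2\in(2,3]$ and $L=2^j$. By \eqref{eq:generator}, the periodization of $|\widehat\psi|$ over the dual lattice is bounded. Parseval's identity in $m$, the Cauchy--Schwarz inequality, and summation in $l$ therefore give
\begin{align*}
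\sum_{l,m}|\langle v,\psi_{j,l,m}\rangle|^2&\lesssim\int|\widehat v(\xi)|^2\sum_l\Big|\widehat\psi\Big(\frac{\xi_1}L,\frac{\xi_2}{\sqrt L}-l\frac{\xi_1}L\Big)\Big|\,d\xi\\
&\lesssim\int|\widehat v(\xi)|^2\min\{1,|\xi|/L\}^{2r}\,d\xi .
\end{align*}
By \eqref{eq:pieces}, the coefficients of $w_{N,\delta}$ at scale $j$ thus have $\ell^2$-norm $O(N^{-2+\varepsilon}\delta^{-1}\min\{1,N/L\}^r)$.

For each shear $l$, the supports of the shearlets lie in boundedly overlapping parallelograms of area comparable to $L^{-3/2}$ and of diameter $O(L^{-1/2})$. So the number of nonzero coefficients at scale $j$ is at most
\[
CL^2(\delta+L^{-1/2})\lesssim\delta\max\{L,N\}^2 .
\]
The second family is treated in the same way, and only finitely many translates of the scaling function meet $\supp\varphi$.

\emph{Summation}: Let $\frac23<p\le1$ and $\vartheta=\frac1p-\frac12<1$. By H\"older's inequality, the coefficients of $w_{N,\delta}$ at scale $j$ have $\ell^p$-quasinorm at most a constant times
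\[
(\delta N^2)^{\vartheta-1}N^\varepsilon\min\{1,N/L\}^{r-2}\le N^{\varepsilon-\frac32(1-\vartheta)}\min\{1,N/L\}^{r-2}.
\]
For small $\varepsilon$, the $p$-th powers are summable over $L$, $\delta$, and $N$. Hence $T_\Phi(\varphi w)\in\ell^p$. Keeping its $m$ largest entries gives $E_m(\varphi w)=O(m^{-\vartheta})$. Since $\varphi f_B=f+\varphi w$ and $\vartheta\to1$ as $p\to\frac23$, the last assertion follows.
\end{proof}

In the setting of \cite{KL}, we conclude that $E_m(\varphi f_B)=O(m^{-1+\varepsilon})$ for every $\varepsilon>0$. We have not determined whether the factor $m^\varepsilon$ can be replaced by $(\log m)^{3/2}$.

\end{document}
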